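\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\OPT}{\mathrm{OPT}}
\allowdisplaybreaks

\title{Optimal Coherence-Adaptive Differentially Private PCA\\ via Stable Leverage Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately the top-$k$ right singular subspace of $A\in\R^{n\times d}$ can be released when each row, of norm at most $1$, belongs to one person. Le, Nguyen, Ene and Nguyen bound the error by the coherence of all the singular vectors, under three lower bounds on the eigengap. We remove all three conditions, use only the coherence of the top $k$ singular vectors, and remove the multiplicative logarithmic losses. Under concentrated differential privacy, our polynomial-time algorithm is minimax optimal up to a constant factor once $d\ge\max\{2k,C\log^4n\}$. This includes very small eigengaps, where the optimal rate takes a different form. Under a mild gap condition, a second algorithm adapts to all the gaps $\sigma_k^2-\sigma_j^2$, $j>k$, and we prove a matching $(\epsilon,\delta)$ lower bound that includes the factor $\log(1/\delta)$. Both algorithms rest on a convex program that reweights the rows and makes a soft spectral projector stable on every input.
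\end{abstract}

\section{Introduction}

Let $A=U\Sigma V^\top\in\R^{n\times d}$ have singular values $\sigma_1\ge\dots\ge\sigma_d$. Principal component analysis (PCA) asks for the span of $V_k$, the first $k$ columns of $V$. We want to release this subspace with row-level differential privacy: rows have Euclidean norm at most $1$, and any one row may be replaced by another. For $\widehat X\in\R^{d\times k}$ with orthonormal columns, write
\[
\err(\widehat X)=\|(I-\widehat X\widehat X^\top)V_k\|_2,\qquad \Delta_k=\sigma_k^2-\sigma_{k+1}^2 .
\]

Adding Gaussian noise to $A^\top A$ gives squared error $\widetilde O(d/(\epsilon\Delta_k)^2)$ \cite{DTTZ}. One can do better when no row is strongly aligned with the singular vectors. Hardt and Roth \cite{HR13} showed this for entry-level privacy, and Nguyen, Ene and Nguyen \cite{NEN} showed it for row-level privacy with $k=1$. For general $k$, the best row-level result we know is that of Le, Nguyen, Ene and Nguyen \cite[Theorem 1]{LNEN}. With $\|U\|_\infty=\max_{i,j}|U_{ij}|$, they obtain, with probability $1-\beta$,
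\begin{equation}\label{eq:old}
\err^2\le\Big(\frac{\beta\delta\epsilon}{n}\Big)^2+\widetilde O\Big(\frac{dk\sigma_k^2\|U\|_\infty^2+1}{\epsilon^2\Delta_k^2}\Big)
\end{equation}
provided that
\begin{equation}\label{eq:oldgap}
\Delta_k\ge\widetilde\Omega\Big(\frac{\sqrt d}{\epsilon}+\Big(\frac{\sigma_k\sqrt k}{\epsilon}\Big)^{2/3}+\Big(\frac{k\sigma_k^2\|U\|_\infty}{\epsilon}\Big)^{2/3}\Big).
\end{equation}
They also prove a lower bound for matrices with $\|U\|_\infty^2=\Theta(1/n)$.

We show that no part of \eqref{eq:oldgap} is needed and that the coherence of the last $d-k$ singular vectors can be dropped from \eqref{eq:old}. We also determine the optimal rate at every level of coherence.

\subsection{Our contributions}

Our coherence parameter is the largest rank-$k$ leverage score,
\[
\ell_k=\max_i\|e_i^\top U_k\|_2^2,\qquad\text{which satisfies}\qquad k/n\le\ell_k\le\min\{k\|U\|_\infty^2,\ \sigma_k^{-2}\}.
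\]
Throughout, $n\ge d>k$ and $\Delta_k>0$, and $C$ denotes a large absolute constant. Our algorithms are private on all inputs and are not given the coherence or the spectrum. The main result holds under zero-concentrated differential privacy (zCDP).

\begin{thm}\label{thm:main}
Let $\rho\in(0,1]$, $\beta\in(0,1)$ and $\Lambda=\log(10n/\beta)$. There is a polynomial-time $\rho$-zCDP algorithm whose output satisfies the following with probability at least $1-\beta$. For every $A$,
\begin{equation}\label{eq:first}
\err(\widehat X)^2\le C\,\frac{(d+\Lambda^4)\,\sigma_k^2\ell_k}{\rho\,\Delta_k^2}.
\end{equation}
If $\sigma_k^2\ge1/n$, then also
\begin{equation}\label{eq:second}
\err(\widehat X)^2\le C\,\frac{(d+\Lambda^4)\,\sigma_k^2\ell_k}{\sqrt\rho\,\Delta_k}.
\end{equation}
For $\epsilon\le1$ and $\delta\le1/e$, the choice $\rho=\epsilon^2/(9\log(1/\delta))$ makes the algorithm $(\epsilon,\delta)$-DP.
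\end{thm}

Bound \eqref{eq:second} is the smaller one when $\Delta_k<1/\sqrt\rho$. For moderately large gaps, $d$ can be replaced by an effective dimension.

\begin{thm}\label{thm:spectrum}
Let $\epsilon\in(0,1]$, $\delta\in(0,1/e]$, $\beta\in(0,1)$ and $\Lambda=\log(10n/(\beta\delta))$. There is a polynomial-time $(\epsilon,\delta)$-DP algorithm such that, if $\Delta_k\ge C(\sqrt k+\Lambda^3)\sqrt{\log(1/\delta)}/\epsilon$, then with probability at least $1-\beta$,
\[
\err(\widehat X)^2\le C\,\frac{(d_{\rm eff}+\Lambda^4)\,\sigma_k^2\ell_k\log(1/\delta)}{\epsilon^2\Delta_k^2},
\qquad d_{\rm eff}=k+\sum_{j>k}\frac{\Delta_k^2}{(\sigma_k^2-\sigma_j^2)^2}\le d .
\]
\end{thm}

The lower bound treats two privacy requirements at once. One is $(\epsilon,\delta)$-DP with $\epsilon\le1$ and $0<\delta\le\epsilon^2/(3d)$, for which we set $\kappa=\log(1/\delta)$. The other is $\rho$-zCDP with $\rho\le1$, for which we set $\kappa=1$ and $\epsilon=\sqrt\rho$. Let
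\[
\varphi(D)=\min\Big\{\frac{\kappa}{\epsilon^2D^2},\ \frac1{\epsilon D}\Big\}.
\]

\begin{thm}\label{thm:lower}
Let $0<D_{k+1}\le\dots\le D_d\le\lambda/4$, $0<L\le1/\lambda$ and $n\ge d(2/L+3\kappa/\epsilon)$. Put
\[
\cS=\sum_{j>k}\varphi(D_j)+k\,\varphi(D_{k+1})\,\mathbf 1\{D_{k+1}\ge\sqrt{k\kappa}/\epsilon\},
\]
and suppose $\cS\ge C\kappa\varphi(D_{k+1})$. For every private algorithm there is an $n\times d$ input with
\[
\lambda/2\le\sigma_k^2\le\lambda,\qquad \ell_k\le L,\qquad \sigma_k^2-\sigma_j^2\ge D_j\quad(j>k)
\]
on which $\E\,\err(\widehat X)^2\ge C^{-1}\min\{1,\lambda L\cS\}$.
\end{thm}

Take all $D_j=\Delta$ in Theorem \ref{thm:lower} and $\beta=n^{-2}$ in Theorem \ref{thm:main}. For $d\ge\max\{2k,C\log^4n\}$ and $\lambda\ge2/n$, the minimax expected squared error under $\rho$-zCDP on this class of inputs is then
\[
\Theta\Big(\min\Big\{1,\ \frac{d\lambda L}{\rho\Delta^2},\ \frac{d\lambda L}{\sqrt\rho\,\Delta}\Big\}\Big).
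\]
In the same way, Theorem \ref{thm:spectrum} is optimal up to a constant for every profile $(D_j)$ in Theorem \ref{thm:lower} that meets its gap condition and has effective dimension at least $C\Lambda^4$.

Some cases remain open. Under $(\epsilon,\delta)$-DP, Theorem \ref{thm:main} has the optimal dependence on $\delta$ when $\Delta_k\ge\log(1/\delta)/\epsilon$, but for smaller gaps our bounds differ by up to $\sqrt{\log(1/\delta)}$. We have not optimized the additive $\Lambda^4$. The classes in Theorem \ref{thm:lower} also do not isolate matrices that are almost exactly of rank $k$, for which smaller error is possible \cite{SS21,Tsf}.

\begin{table}[t]
\centering
\caption{Row-level $(\epsilon,\delta)$-DP guarantees for arbitrary data, with polylogarithmic factors omitted.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Result & Rank & Squared error & Condition\\
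\midrule
\cite{DTTZ} & $k$ & $d/(\epsilon\Delta_k)^2$ & $\Delta_k\gtrsim\sqrt d/\epsilon$\\
\cite{NEN} & $1$ & $(\min\{n,d\sigma_1^2\}+\sigma_1^4/\Delta_1+d\Delta_1)\,\ell_1/(\epsilon\Delta_1)^2$ & $\Delta_1\gtrsim(\sigma_1/\epsilon)^{2/3}$\\
\cite{LNEN} & $k$ & $(dk\sigma_k^2\|U\|_\infty^2+1)/(\epsilon\Delta_k)^2$ & \eqref{eq:oldgap}\\
\midrule
Theorem \ref{thm:main} & $k$ & $d\sigma_k^2\ell_k/(\epsilon\Delta_k)^2$ & none\\
Theorem \ref{thm:main} & $k$ & $d\sigma_k^2\ell_k/(\epsilon\Delta_k)$ & $\sigma_k^2\ge1/n$\\
Theorem \ref{thm:spectrum} & $k$ & $d_{\rm eff}\,\sigma_k^2\ell_k/(\epsilon\Delta_k)^2$ & $\Delta_k\gtrsim\sqrt k/\epsilon$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with prior works}

\textbf{Comparison for general $k$.} Table \ref{tab} collects the bounds. Since $\ell_k\le k\|U\|_\infty^2$, bound \eqref{eq:first} implies \eqref{eq:old} without \eqref{eq:oldgap} and without the two additive terms. The two coherence parameters can be far apart: one short row along a new coordinate forces $\|U\|_\infty=1$ and leaves $\ell_k$ unchanged. Dropping \eqref{eq:oldgap} matters even for well-spread data. If $\sigma_k^2=\Theta(n/d)$ and $\ell_k=\widetilde O(k/n)$, our error is small once $\Delta_k\ge\widetilde\Omega(\sqrt k/\epsilon)$, while \eqref{eq:oldgap} requires $\Delta_k\gtrsim\sqrt d/\epsilon+(nk/(d\epsilon^2))^{1/3}$. The method of \cite{LNEN} has a much smaller polynomial running time than ours.

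\textbf{Comparison under other privacy models.} The coherence of the top $k$ singular vectors governs the bound of d'Orsi and Novikov \cite{dON}, whose adjacency relation limits the $\ell_1$ norm of a row change. Its conversion to our model in \cite{LNEN} exceeds \eqref{eq:first} by a factor of at least $n$, up to logarithms.

\textbf{Comparison for $k=1$.} At most $2n/\sigma_k^2$ indices have $\sigma_j^2\ge\sigma_k^2/2$, so $\sigma_k^2d_{\rm eff}=O(\min\{n,d\sigma_k^2\}+d\Delta_k^2/\sigma_k^2)$. Also, $\Delta_1\gtrsim(\sigma_1/\epsilon)^{2/3}$ implies $\Delta_1\gtrsim1/\epsilon$. Thus Theorem \ref{thm:spectrum} contains the guarantee of \cite{NEN} in Table \ref{tab}, up to logarithms, and removes its term $\sigma_1^4/\Delta_1$.

\subsection{Our approach and techniques}

The conditions in \eqref{eq:oldgap} come from a private warm start and from noise added over many power iterations. We use neither. We compute a deterministic matrix that has low sensitivity on every input, and we add noise to it.

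\textbf{A nonlinear ridge.} Give row $a_i$ a weight $w_i\in(0,1]$ and let $N=\sum_iw_ia_ia_i^\top$. We measure the row by
\[
l_i=w_i\,a_i^\top(N+\psi(N))^{-1}a_i ,
\]
where $\psi$ vanishes above a threshold $\theta$ and grows steeply below it. When $\theta$ lies in the eigengap, $l_i$ approximates the rank-$k$ leverage score. The top subspace is whitened, which removes any dependence on $\sigma_1$. The preconditioner of \cite{LNEN} serves the same purpose.

\textbf{Stable weights.} We lower the weights until every $l_i$ is $O(L)$, for a parameter $L$, by solving a program that is convex in $\log w$. Adding one row may change all the other weights. Our key lemma compares the two sets of optimality conditions and shows that, in a norm determined by $\psi$, the total change in $N$ is controlled by the contribution of the new row. This bounds the global sensitivity of a soft projector onto the eigenvalues of $N$ above $\theta$. No eigengap is used.

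\textbf{Bias and parameter selection.} The angle between the top subspaces of $N$ and $A^\top A$ is controlled by $\ell_k$ and the total weight removed. That weight is bounded by a difference of two optimal values of the program, and this difference has low sensitivity. We can therefore search privately for the least noisy parameters that remove little weight.

\textbf{Shaped noise.} When the gap is moderately large and little weight is removed, the weights are also stable in $\ell_1$. We can then release Gaussian samples whose covariance depends on the data and is small in directions far below the threshold. This gives Theorem \ref{thm:spectrum}.

\section{Preliminaries}

\textbf{Notation.} Write $M=A^\top A$, with eigenvalues $\lambda_j=\sigma_j^2$ and eigenvectors $v_j$. Let $P=V_kV_k^\top$, $\Sigma_k=\operatorname{diag}(\sigma_1,\dots,\sigma_k)$ and $\tau^2=\lambda_k\ell_k\le1$. Note that $\ell_k=\max_i\|\Sigma_k^{-1}V_k^\top a_i\|_2^2$. For $w\in(0,1]^n$, let
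\[
M_w=\sum_iw_ia_ia_i^\top,\qquad m(w)=\sum_i(1-w_i),
\]
and let $P_w$ project onto a top-$k$ eigenspace of $M_w$. We identify an output with its projector $\widehat P=\widehat X\widehat X^\top$, so that $\err=\|\widehat P-P\|_2$. Scalar functions act on symmetric matrices through their eigenvalues. We put $x_+=\max\{x,0\}$ and $\sym(Z)=(Z+Z^\top)/2$. The symbols $O$, $\Omega$ and $\Theta$ hide only absolute constants.

\textbf{Differential privacy.} Two inputs are neighbors if they differ in at most one row. An algorithm is $(\epsilon,\delta)$-DP if $\Pr_A[\mathcal O]\le e^\epsilon\Pr_{A'}[\mathcal O]+\delta$ for all neighbors and all output events $\mathcal O$. It is $\rho$-zCDP if its output laws on neighbors have R\'enyi divergence at most $a\rho$ at every order $a>1$. We write $\mu=\sqrt\rho$.

\section{Our Algorithm}

\textbf{The reweighting program.} A \emph{candidate} is a tuple $(\theta,h,L,J)$ of positive numbers with $h\le\theta$. Its entries are a threshold, a transition width, a leverage cap and a slope. Set
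\[
w_0=\min\{1,L\theta\},\qquad c=\frac1{\log(e/w_0)},\qquad c'=\frac1{\log(3n)} .
\]
The candidate is \emph{admissible} if $L\le c/32$ and $J\ge\max\{\theta/h,1/c\}$. For $x\ge0$ and $u\in(0,1]$, define
\begin{gather*}
\psi(x)=\frac\theta h(\theta-x)_++J(\theta-h-x)_+,\qquad g(x)=\frac1{x+\psi(x)},\qquad \Psi(x)=\int_0^xg,\\
\gamma(u)=u^{-c}\big(1+n(1-u)\big)^{c'},\qquad R(u)=\int_u^1\frac{\gamma(v)}{v}\,dv,\qquad r(x)=\min\Big\{1,\frac{(x-\theta+h)_+}{h}\Big\}.
\end{gather*}
With these functions fixed, we solve the following program at the two levels $L'\in\{L/2,L\}$:
\begin{equation}\label{eq:program}
\OPT_{L'}(A)=\min_{w\in(0,1]^n}\ \tr\Psi(M_w)+L'\sum_iR(w_i).
\end{equation}
Let $w$ be the minimizer at level $L$, and put $N=M_w$. The soft projector is $r(N)$. We also use
\[
\overline m(A)=\frac2L\big(\OPT_L(A)-\OPT_{L/2}(A)\big),\qquad
\gap(A)=\lambda_k(r(N))-\lambda_{k+1}(r(N)),\qquad
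\Gamma=80L\sqrt{J\theta/h}.
\]

\textbf{The public lists.} Let $h$ range over the powers of two in $[1/(8n^2),n]$, let $\theta$ range over the multiples of $h$ in $(0,n]$, and let $L$ range over the powers of two in $[1/n,1]$. List 1 consists of the admissible candidates with $J=8/(Lh)$, and List 2 of those with $J=\mu/L$. Each list is sorted by increasing $\Gamma$ and has at most $32n^4$ entries. Every entry has $1/c\le3\Lambda$.

The routine \textsc{Select} is AboveThreshold with privacy parameter $\mu/2$ and threshold $64\Lambda/\mu$. It scans a list and returns the first candidate whose noisy query value is below the noisy threshold, if there is one.

\begin{algorithm}[H]
\caption{Main algorithm (Theorem \ref{thm:main})}\label{alg:main}
\begin{enumerate}
\item Set $\bar d=d+\Lambda^4$, $m_1=0$ and $m_2=11d/\mu$.
\item For $j=1,2$:
\begin{enumerate}
\item Run \textsc{Select} on List $j$ with the query $q=\max\Big\{\dfrac{\overline m(A)-m_j}{72\Lambda},\ \dfrac{1-\gap(A)}{2\Gamma}\Big\}$.
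\item If nothing is selected, let $\widehat P_j$ be a fixed rank-$k$ projector and set $\widehat\cE_j=1$.
\item Otherwise draw $Z\sim\cN(0,1)^{d\times d}$, let $\widehat P_j$ be the top-$k$ projector of $r(N)+(2\Gamma/\mu)\sym(Z)$, and set $\widehat\cE_j=\min\{1,512\,\Gamma\sqrt{\bar d}/\mu\}$.
\end{enumerate}
\item Return $\widehat P_2$ if $\|\widehat P_1-\widehat P_2\|_2\le2\widehat\cE_1$, and $\widehat P_1$ otherwise.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[H]
\caption{Spectrum-adaptive algorithm (Theorem \ref{thm:spectrum}); $C_1$ is a large absolute constant}\label{alg:spec}
\begin{enumerate}
\item Set $\mu=\epsilon/(3\sqrt{\log(1/\delta)})$, $\Lambda=\log(10n/(\beta\delta))$ and $K=\lceil16(k+2\Lambda)\rceil$.
\item Run \textsc{Select} on the entries of List 1 with $h\ge C_1(\sqrt k+\Lambda^3)/\mu$, using
\[q=\max\{\overline m(A)/(72\Lambda),\ \theta+h-\lambda_k,\ \lambda_{k+1}-\theta+2h\}.\]
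If nothing is selected, return a fixed rank-$k$ projector.
\item Set $\xi=C_1KL\theta/(\mu h)^2$, $\chi(x)=h/(h+(\theta-x)_+)$ and $f(x)=r(x)^2+\xi\chi(x)^2$.
\item Draw $Y\in\R^{d\times K}$ with independent $\cN(0,f(N))$ columns. Return its top $k$ left singular vectors.
\end{enumerate}
\end{algorithm}

\textbf{Privacy analysis.} Section \ref{sec:sens} shows that $r(N)$ has Frobenius sensitivity at most $\Gamma$ and that $\overline m$ has sensitivity at most $72\Lambda$. Privacy of Algorithm \ref{alg:main} then follows by composition. Algorithm \ref{alg:spec} also uses the $\ell_1$ stability of the weights.

\textbf{Utility analysis.} Section \ref{sec:util} bounds $\|P_w-P\|_2$ in terms of $\overline m$ for any candidate, and shows that $\overline m$ is small for a candidate that matches the input. Section \ref{sec:select} combines these facts to prove Theorems \ref{thm:main} and \ref{thm:spectrum}. Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

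\section{Related work}

\textbf{Beyond-worst-case private PCA.} Coherence-dependent bounds for private power iteration appear in \cite{HR13,HP14,NEN,LNEN}. Among these, \cite{NEN} chooses a filtering threshold by the sparse vector technique. Adding noise to the projector after a private gap test is done in \cite{DTTZ,dON}.

\textbf{Leverage reweighting.} Capping ordinary leverage scores by lowering row weights goes back to Cohen et al.\ \cite{CLM}, and our optimality conditions resemble the equations for Lewis weights \cite{CP}. Convexity of $\log\det M_w$ in $\log w$ is classical; see \cite{Bar}. Our additions are the nonlinear ridge, which singles out the top subspace, and the global sensitivity bound.

\textbf{Stable estimators.} Stable removal of outliers underlies private mean estimation, covariance estimation and regression in \cite{BHS,KDH,ISSP}. Those works use leverage with respect to the whole covariance. Obtaining $\ell_1$-stable weights from a strongly convex penalty is an idea of \cite{KMV}. Algorithm \ref{alg:spec} combines propose-test-release \cite{DL} with the Gaussian sampling mechanism \cite{AKT}, as does \cite{BHS}. The last step of Algorithm \ref{alg:main} is a comparison in the style of Lepski's method.

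\textbf{Statistical private PCA.} The recent works \cite{DS26,GKTY,EN26} assume independent samples. Our inputs are arbitrary.

\textbf{Lower bounds.} We use the fingerprinting method \cite{BUV,BSU}, with the row replication of \cite{SU} to gain the factor $\log(1/\delta)$. Encoding a secret in the tilt of one singular vector follows \cite{LNEN}.

\section{AI use statement}

The results and the text were produced by an AI system. The proofs have not been refereed or formally verified.

\appendix

\section{Main Tools}

\textbf{Privacy tools} \cite{BS,Mir}. Gaussian noise of standard deviation $s$ makes a query of Euclidean sensitivity $\Gamma$ satisfy $\Gamma^2/(2s^2)$-zCDP. This applies to $\sym(Z)$, which is a standard Gaussian in the space of symmetric matrices. An $\epsilon$-DP algorithm is $\epsilon^2/2$-zCDP. The zCDP parameter adds under adaptive composition and is multiplied by $t^2$ for groups of $t$ rows. If $D_a(\mathcal P\|\mathcal Q)\le x$, then $\mathcal P(\mathcal O)\le e^{x+\log(1/\delta)/(a-1)}\mathcal Q(\mathcal O)+\delta$ for every event. In particular, $\rho$-zCDP implies $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP.

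\begin{lem}[AboveThreshold]\label{lem:at}
For queries of sensitivity at most $1$, \textsc{Select} is $(\mu/2)$-DP. If $\Lambda=\log(10n/\beta)$, then with probability at least $1-\beta/4$ it stops no later than the first candidate with $q\le0$, and any candidate it returns has $q\le128\Lambda/\mu$.
\end{lem}

Privacy is \cite[Theorem 3.23]{DR}. For accuracy, there are at most $33n^4$ Laplace variables, of scale at most $8/\mu$. All have magnitude at most $32\Lambda/\mu$, except with probability $33n^4e^{-4\Lambda}\le\beta/4$.

\textbf{Gaussian matrices} (\cite[Theorem II.13]{DSz}, \cite[Section 10]{HMT}). Let $Z\sim\cN(0,1)^{p\times K}$, let $H$ be a fixed matrix, and let $x\ge0$. Each of the following holds with probability at least $1-e^{-x^2/2}$:
\begin{equation}\label{eq:gauss}
\|HZ\|_2\le\|H\|_F+\|H\|_2(\sqrt K+x),\qquad \sigma_p(Z)\ge\sqrt K-\sqrt p-x\quad(p\le K).
\end{equation}

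\textbf{Spectral tools} \cite{Bha}. We use Weyl's inequalities, Cauchy interlacing and operator monotonicity of the logarithm. By the Davis--Kahan theorem, the top-$k$ projectors of symmetric matrices $H$ and $H+W$ differ by at most $2\|W\|_2/(\lambda_k(H)-\lambda_{k+1}(H))$ in spectral norm. Finally, if $N$ and $N'$ have orthonormal eigenpairs $(x_p,u_p)$ and $(x'_q,u'_q)$, then for any functions $\phi_1,\phi_2$,
\begin{equation}\label{eq:bases}
u_p^\top\big(\phi_2(N')-\phi_1(N)\big)u'_q=\big(\phi_2(x'_q)-\phi_1(x_p)\big)\,u_p^\top u'_q .
\end{equation}
The matrix $\pi_{pq}=(u_p^\top u'_q)^2$ is doubly stochastic.

\section{Algorithm Analysis}

Fix an admissible candidate. The function $\psi$ is nonincreasing and $2J$-Lipschitz, and we have $g(x)\le1/\theta$ and $xg(x)\le1$. The second factor of $\gamma$ lies in $[1,e]$, so
\begin{equation}\label{eq:R}
1-u\le R(u)\le e(u^{-c}-1)/c\le e(1/u-1).
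\end{equation}

\subsection{Properties of the program}

Program \eqref{eq:program} has a minimizer because $R(u)\to\infty$ as $u\to0$. The derivative of $\tr\Psi(M_w)$ with respect to $\log w_i$ is $l_i=w_ia_i^\top g(M_w)a_i$. Hence the optimality conditions are
\begin{equation}\label{eq:kkt}
l_i\le L'\gamma(w_i),\qquad\text{with equality if }w_i<1 .
\end{equation}
If $w_i<1$, then $w_i/\theta\ge l_i\ge L'$. At level $L$ we therefore have
\begin{equation}\label{eq:cap}
w_i\ge w_0\qquad\text{and}\qquad l_i\le e^2L\le8L\qquad\text{for all }i.
\end{equation}

We will use the following inequality. If $w_i>0$, $N\succeq\sum_iw_ia_ia_i^\top$ and $F=\sum_iy_ia_ia_i^\top$, then
\begin{equation}\label{eq:cs}
Fg(N)F\preceq\sum_i\frac{y_i^2}{w_i}\,a_ia_i^\top .
\end{equation}
To see this, write $F=X^\top Z$, where $X$ and $Z$ have rows $y_ia_i^\top/\sqrt{w_i}$ and $\sqrt{w_i}\,a_i^\top$. Since $Z^\top Z\preceq N$ and $xg(x)\le1$, we have $Zg(N)Z^\top\preceq I$, and so $Fg(N)F\preceq X^\top X$.

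We next compare two positive weightings $w,w'$ of the same rows, where the second matrix may contain an extra row $b$. Put $y_i=w'_i-w_i$ and
\[
N=\sum_iw_ia_ia_i^\top,\qquad F=\sum_iy_ia_ia_i^\top,\qquad B=bb^\top,\qquad E=F+B,\qquad N'=N+E.
\]
Let $G=g(N)$, $G'=g(N')$, $l_i=w_ia_i^\top Ga_i$ and $l'_i=w'_ia_i^\top G'a_i$. In the notation of \eqref{eq:bases}, write $H_{pq}=u_p^\top Hu'_q$ and
\[
\omega_{pq}=\frac{\psi(x_p)-\psi(x'_q)}{x'_q-x_p}\in[0,2J],
\]
with $\omega_{pq}=0$ when $x_p=x'_q$. Define two positive semidefinite forms on symmetric matrices,
\[
\langle H,H'\rangle_0=\sum_{p,q}g(x_p)g(x'_q)H_{pq}H'_{pq}=\tr(GHG'H'),\qquad
\langle H,H'\rangle_\psi=\sum_{p,q}\omega_{pq}\,g(x_p)g(x'_q)H_{pq}H'_{pq},
\]
with seminorms $\|\cdot\|_0$ and $\|\cdot\|_\psi$. Define also
\[
S=\sum_i\frac{y_i^2}{2w_iw'_i}(l_i+l'_i),\qquad T=\sum_i\frac{y_i(w_i+w'_i)}{2w_iw'_i}(l_i-l'_i).
\]

\begin{lem}\label{lem:compare}
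(i) For symmetric $H$, $\tr(H(G'-G))=\langle H,E\rangle_\psi-\langle H,E\rangle_0$. (ii) $\tr(F(G'-G))=-T-S$. (iii) $\|F\|_0^2\le S$.
\end{lem}

\begin{proof}
We have $g(x'_q)-g(x_p)=g(x_p)g(x'_q)(\omega_{pq}-1)(x'_q-x_p)$. By \eqref{eq:bases}, this gives $(G'-G)_{pq}=g(x_p)g(x'_q)(\omega_{pq}-1)E_{pq}$, which proves (i). Both sides of (ii) expand to $\sum_iy_i(l'_i/w'_i-l_i/w_i)$. For (iii), applying \eqref{eq:cs} to $FG'F$ gives $\|F\|_0^2\le\sum_iy_i^2l_i/(w_iw'_i)$. Applying it to $FGF$ gives the same bound with $l'_i$ in place of $l_i$. Average the two bounds.
\end{proof}

\begin{lem}\label{lem:convex}
The objective in \eqref{eq:program} is $L'c$-strongly convex in $t=\log w$. Hence its minimizer is unique and is characterized by \eqref{eq:kkt}.
\end{lem}

\begin{proof}
Lemma \ref{lem:compare} with $b=0$ gives
\[
\sum_i\sinh(t'_i-t_i)(l'_i-l_i)=-T=\|F\|_\psi^2+S-\|F\|_0^2\ge0 .
\]
The map $t\mapsto l(t)$ is locally Lipschitz, by \eqref{eq:bases} and because $g$ is Lipschitz. Split the segment from $t$ to $t'$ into $s$ equal pieces and apply the display to each. Since $\sinh x=x+O(x^3)$, the increment of $\langle l,t'-t\rangle$ on each piece is at least $-C'/s^3$, with $C'$ independent of $s$. Summing and letting $s\to\infty$ shows that the gradient $l$ is monotone. Finally, $\frac{d^2}{dt^2}R(e^t)=-\frac d{dt}\gamma(e^t)\ge c$.
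\end{proof}

\subsection{Privacy Analysis}\label{sec:sens}

A row replacement can be done in two steps by passing through the zero row, so it suffices to study one such step. Suppose the first row of $A$ is zero and $A'$ has a row $a$ there. Let $w,w'$ be their minimizers at level $L$. We use the notation above, with sums over $i\ge2$ and with $b=\sqrt{w'_1}\,a$.

\begin{lem}[Stability]\label{lem:stable}
We have $b^\top G'b\le8L$, $b^\top Gb\le16L$ and $\|E\|_\psi^2\le384JL^2$. Moreover,
\begin{equation}\label{eq:l1}
\Big(\sum_{i\ge2}\frac{|y_i|}{\sqrt{\min\{w_i,w'_i\}}}\Big)^2\le768\,JL\log(3n)\,\big(m(w)+m(w')+2\big).
\end{equation}
\end{lem}

\begin{proof}
We first bound the summands $T_i$ of $T$ from below. They are symmetric in the two inputs and vanish if $y_i=0$, so suppose $w_i<w'_i$. Then $w_i<1$, and \eqref{eq:kkt} gives $l_i\ge L$ and
\[
\frac{l'_i}{l_i}\le\frac{\gamma(w'_i)}{\gamma(w_i)}=\Big(\frac{w_i}{w'_i}\Big)^c\Big(\frac{z'_i}{z_i}\Big)^{c'},\qquad z_i=\frac1n+1-w_i,\quad z'_i=\frac1n+1-w'_i .
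\]
Both factors are at most $1$. Concavity of $\tanh$ on $[0,\infty)$ gives $\frac{1-u^\alpha}{1+u^\alpha}\ge\alpha\frac{1-u}{1+u}$ for $u,\alpha\in(0,1]$. Therefore
\[
\frac{l_i-l'_i}{l_i+l'_i}\ge\max\Big\{\frac{c\,y_i}{w_i+w'_i},\ \frac{c'y_i}{z_i+z'_i}\Big\}.
\]
The two terms of the maximum yield, respectively,
\begin{equation}\label{eq:T}
T\ge cS\ge c\|F\|_0^2,\qquad T_i\ge\frac{Lc'\,y_i^2}{2\min\{w_i,w'_i\}\,(z_i+z'_i)} .
\end{equation}

Let $s=b^\top Gb$ and $s'=b^\top G'b$. Then $\|B\|_0^2=ss'$, and $s'\le8L$ by \eqref{eq:cap}. Since $B=E-F$, Lemma \ref{lem:compare} and \eqref{eq:T} give
\[
s'-s=\|E\|_\psi^2-\|E\|_0^2+T+S\ge(1+c)\|F\|_0^2-\|F+B\|_0^2\ge-\Big(1+\frac1c\Big)ss' .
\]
Admissibility gives $(1+1/c)s'\le16L/c\le1/2$. Hence $s\le2s'\le16L$.

Next, parts (i) and (ii) of Lemma \ref{lem:compare} with $H=F$, followed by (iii) and \eqref{eq:T}, give
\[
\langle F,E\rangle_\psi+T=\|F\|_0^2-S+\langle F,B\rangle_0\le\sqrt{T/c}\,\|B\|_0\le\frac T2+\frac{\|B\|_0^2}{2c}.
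\]
Also $2\langle F,E\rangle_\psi=\|E\|_\psi^2+\|F\|_\psi^2-\|B\|_\psi^2$. It follows that
\[
\|E\|_\psi^2+T\le\|B\|_\psi^2+\|B\|_0^2/c\le3Jss'\le384JL^2 .
\]
Finally, \eqref{eq:l1} follows from the Cauchy--Schwarz inequality, the second bound in \eqref{eq:T}, and $\sum_i(z_i+z'_i)\le m(w)+m(w')+2$.
\end{proof}

To pass from $\|E\|_\psi$ to the soft projector, we need two scalar estimates.

\begin{lem}\label{lem:scalar}
Let $0\le x<y$, and suppose $\varrho=r(y)-r(x)>0$. Put $u=(\theta-h-x)_+$. Then $u+h\varrho=\min\{y,\theta\}-x$, and
\[
(y-x)g(y)\ge\frac{u+h\varrho}{2\theta},\qquad\big(\psi(x)-\psi(y)\big)g(x)\ge\frac\varrho2 .
\]
\end{lem}

\begin{proof}
Since $\varrho>0$, we have $x<\theta$ and $y>\theta-h$, and the identity follows from the definition of $r$. If $y\le\theta$, then $g(y)\ge1/(2\theta)$. If $y>\theta$, then $(y-x)g(y)=1-x/y\ge(\theta-x)/\theta$. This proves the first inequality.

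For the second, $\psi=\theta(1-r)$ on $[\theta-h,\infty)$. Let $v=\psi(x)-\psi(x+u)\ge0$. Then $\psi(x)-\psi(y)=v+\theta\varrho$ and $x+\psi(x)\le v+2\theta$. The ratio is at least $\varrho/2$.
\end{proof}

\begin{lem}[Global sensitivity]\label{lem:sens}
Under row replacement, $r(N)$ has Frobenius sensitivity at most $\Gamma$, the statistic $\gap$ has sensitivity at most $2\Gamma$, and $\overline m$ has sensitivity at most $24/c$.
\end{lem}

\begin{proof}
Multiplying the inequalities of Lemma \ref{lem:scalar} shows that, for all $x,y\ge0$,
\[
(r(y)-r(x))^2\le\frac{4\theta}h\,|\psi(x)-\psi(y)|\,|y-x|\,g(x)g(y).
\]
Sum this over the pairs $(x_p,x'_q)$ with weights $\pi_{pq}$. By \eqref{eq:bases} and Lemma \ref{lem:stable},
\[
\|r(N')-r(N)\|_F^2\le\frac{4\theta}h\|E\|_\psi^2\le\frac{1536JL^2\theta}{h}\le\frac{\Gamma^2}4 .
\]
Two steps give the first claim, and Weyl's inequality gives the second.

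Since $\Psi$ is increasing and $R\ge0$, we have $\OPT_{L'}(A)\le\OPT_{L'}(A')$. In the other direction, keep the optimal weights of $A$ and give the new row weight $w_0$. By $g\le1/\theta$ and \eqref{eq:R}, this costs at most $w_0/\theta+LR(w_0)\le L+e(e-1)L/c\le6L/c$. So, as one row varies, each optimal value stays in an interval of length $6L/c$. This proves the third claim.
\end{proof}

\subsection{Utility Analysis}\label{sec:util}

\begin{lem}[Effect of removing weight]\label{lem:delete}
For any $w\in(0,1]^n$ with $m=m(w)$, we have $\lambda_k(M_w)\ge\lambda_k-\tau^2m$ and
\[
\|P_w-P\|_2^2\le\min\Big\{\frac{\tau^2m^2}{\Delta_k^2},\ \frac{2\tau^2m}{\Delta_k}\Big\}.
\]
\end{lem}

\begin{proof}
Let $(x_q,u_q)$ be the eigenpairs of $M_w$ in decreasing order, so that $x_q\le\lambda_q$. Put $E=M-M_w$ and $s=\sum_{p\le k<q}(v_p^\top u_q)^2\ge\|P_w-P\|_2^2$. For $p\le k<q$, we have $(\lambda_p-x_q)/\sigma_p\ge\Delta_k/\sigma_k$. By \eqref{eq:bases},
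\[
\frac{\Delta_k}{\sigma_k}\sqrt s\le\|\Sigma_k^{-1}V_k^\top E\|_F\le\sum_i(1-w_i)\|\Sigma_k^{-1}V_k^\top a_i\|_2\le m\sqrt{\ell_k}.
\]
This is the first bound in the minimum.

The matrix $H=\Sigma_k^{-1}V_k^\top EV_k\Sigma_k^{-1}$ is positive semidefinite with trace at most $\ell_km$, and $V_k^\top M_wV_k=\Sigma_k(I-H)\Sigma_k$. Interlacing gives $x_k\ge(1-\ell_km)\lambda_k$, as claimed.

The second bound in the minimum is trivial if $\ell_km>1/2$. Otherwise $\det(I-H)\ge1-\ell_km\ge e^{-2\ell_km}$, and interlacing gives $\sum_{p\le k}\log(\lambda_p/x_p)\le2\ell_km$. On the other hand, for $z>0$, operator monotonicity gives
\[
\sum_{p\le k}\log(x_p+z)\le\tr\big(P_w\log(M+zI)\big)\le\sum_{p\le k}\log(\lambda_p+z)-s\log\frac{\lambda_k+z}{\lambda_{k+1}+z}.
\]
Here we used $s=\sum_{p\le k}(1-v_p^\top P_wv_p)=\sum_{p>k}v_p^\top P_wv_p$. The last logarithm is at least $\Delta_k/(\lambda_k+z)$. Letting $z\to0$ gives $s\Delta_k/\lambda_k\le2\ell_km$.
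\end{proof}

We say that a candidate \emph{fits} $A$ if $\lambda_k\ge\theta+h$, $\lambda_{k+1}\le\theta-2h$ and $L\ge4\ell_k$.

\begin{lem}[Weight removed]\label{lem:removed}
The minimizer $w$ at level $L$ always satisfies $m(w)\le\overline m(A)$. If the candidate fits $A$, then $\overline m(A)\le11d/(JL)$. If in addition $J=8/(Lh)$, then $\overline m(A)=0$.
\end{lem}

\begin{proof}
Let $\tilde w$ be the minimizer at level $L/2$. Substitute each minimizer into the other objective and use \eqref{eq:R}:
\begin{equation}\label{eq:sandwich}
m(w)\le\sum_iR(w_i)\le\overline m(A)\le\sum_iR(\tilde w_i)\le e\sum_i\frac{1-\tilde w_i}{\tilde w_i}.
\end{equation}

Suppose the candidate fits. Let $(x_q,u_q)$ be the eigenpairs of $M_{\tilde w}$. Put $G=g(M_{\tilde w})$, $G^*=V_k\Sigma_k^{-2}V_k^\top$ and $E=M-M_{\tilde w}$. By \eqref{eq:bases},
\[
\tr(E(G-G^*))=\sum_{p,q}(v_p^\top u_q)^2\,(\lambda_p-x_q)\big(g(x_q)-g^*_p\big),
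\]
where $g^*_p=1/\lambda_p$ for $p\le k$ and $g^*_p=0$ otherwise. For $p>k$, we have $(\lambda_p-x_q)g(x_q)\le(\theta-h-x_q)_+\,g(x_q)\le1/J$. For $p\le k$, the value $\psi(x_q)$ is nonzero only when $x_q<\lambda_p$, so
\[
(\lambda_p-x_q)\big(g(x_q)-g_p^*\big)=\frac{g(x_q)}{\lambda_p}(\lambda_p-x_q)\big(\lambda_p-x_q-\psi(x_q)\big)\le\frac{g(x_q)}{\lambda_p}(\lambda_p-x_q)^2 .
\]
Hence $\tr(E(G-G^*))\le d/J+\tr(G^*EGE)$. Write $l_i=\tilde w_ia_i^\top Ga_i$ and $l_i^*=a_i^\top G^*a_i\le L/4$. By \eqref{eq:cs}, the last trace is at most $\sum_i(1-\tilde w_i)^2l_i^*/\tilde w_i$. The left side equals $\sum_i(1-\tilde w_i)(l_i/\tilde w_i-l_i^*)$. Rearranging gives
\[
\sum_i\frac{1-\tilde w_i}{\tilde w_i}\,(l_i-l_i^*)\le\frac dJ .
\]
By \eqref{eq:kkt}, $l_i\ge L/2$ whenever $\tilde w_i<1$. So \eqref{eq:sandwich} gives $\overline m(A)\le4ed/(JL)\le11d/(JL)$.

If $J=8/(Lh)$, then $g(\lambda_p)\le1/(Jh)=L/8$ for $p>k$, and so $a_i^\top g(M)a_i\le L/4+L/8$. The all-ones vector then satisfies \eqref{eq:kkt} at both levels, which gives $\overline m(A)=0$.
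\end{proof}

\section{Private selection of the parameters}\label{sec:select}

For the analysis only, we define \emph{reference parameters}. Let $h\in(\Delta_k/8,\Delta_k/4]$ and $L\in[4\ell_k,8\ell_k)$ be powers of two, and let $\theta\in[\lambda_k-2h,\lambda_k-h]$ be a multiple of $h$. These parameters fit $A$. Suppose that
\begin{equation}\label{eq:ref}
\Delta_k\ge n^{-2}\qquad\text{and}\qquad\ell_k\le1/(768\Lambda).
\end{equation}
Then they lie on the grid and $L\le c/32$. Since $L\theta\le8\tau^2\le8$, the value $J=8/(Lh)$ satisfies $J\ge\theta/h$ and $J\ge8/(L\theta)\ge1/w_0\ge1/c$. So under \eqref{eq:ref}, the reference parameters give an entry of List 1, and for this entry
\begin{equation}\label{eq:refGamma}
\Gamma^2=51200\,L\theta/h^2=O(\tau^2/\Delta_k^2).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Privacy.} By Lemma \ref{lem:sens} and $1/c\le3\Lambda$, every query has sensitivity at most $1$. Each of the two selections and each of the two Gaussian releases is $\rho/8$-zCDP. The rest is post-processing.

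\textbf{Utility.} Put
\[
\cE_1^2=\frac{\bar d\tau^2}{\mu^2\Delta_k^2},\qquad\cE_2^2=\frac{\bar d\tau^2}{\mu\Delta_k},\qquad\cE=\min\{\cE_1,\cE_2\}.
\]
If $\lambda_k<1/n$, then $\cE_1^2\ge\ell_k/\lambda_k>1$ and \eqref{eq:first} is trivial. So assume $\lambda_k\ge1/n$. We must show that the error is $O(\cE)$. With probability at least $1-\beta$, in both rounds the event of Lemma \ref{lem:at} holds and $\|Z\|_2\le2\sqrt d+\sqrt{2\Lambda}\le3\sqrt{\bar d}$. We work on this event.

\emph{Step 1: $\widehat\cE_j=O(\cE_j)$.} Since $\widehat\cE_j\le1$, we may assume $\cE_j\le c_0$ for a small absolute constant $c_0$. As $\tau^2\ge n^{-2}$, this gives $\Delta_k\ge n^{-2}$.

For $j=1$, we have $\ell_k^2\le\ell_k/\lambda_k\le\tau^2/\Delta_k^2\le c_0^2/\Lambda^4$, so \eqref{eq:ref} holds. The reference entry has $\overline m=0$ by Lemma \ref{lem:removed}. Thus $N=M$, $\gap=1$ and $q\le0$. The selected $\Gamma$ is no larger than the reference one, so \eqref{eq:refGamma} gives the claim.

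For $j=2$, we have $\ell_k\le c_0^2\mu\Delta_k/(\Lambda^4\lambda_k)$. This implies \eqref{eq:ref}, and it also implies $\mu/L\ge\max\{8\lambda_k/\Delta_k,3\Lambda\}$. So the reference parameters give an entry of List 2. For this entry $\overline m\le11d/\mu=m_2$ by Lemma \ref{lem:removed}, and $\tau^2m_2\le11c_0^2\Delta_k\le h$. Lemma \ref{lem:delete} gives $\lambda_k(N)\ge\theta$, while $\lambda_{k+1}(N)\le\lambda_{k+1}\le\theta-2h$. Thus $\gap=1$ and $q\le0$. This entry has $\Gamma^2=6400\mu L\theta/h=O(\mu\tau^2/\Delta_k)$, which gives the claim.

\emph{Step 2: the error of each round.} Suppose round $j$ selects a candidate, with weights $w$. By Lemmas \ref{lem:at} and \ref{lem:removed},
\[
m(w)\le m_j+O(\Lambda^2/\mu),\qquad1-\gap\le256\,\Lambda\Gamma/\mu .
\]
If $\gap<1/2$, then $\widehat\cE_j=1$. Otherwise $P_w$ is the top-$k$ projector of $r(N)$, and Davis--Kahan gives $\|\widehat P_j-P_w\|_2\le24\,\Gamma\sqrt{\bar d}/\mu$. In both cases $\|\widehat P_j-P_w\|_2\le\widehat\cE_j$. We now apply Lemma \ref{lem:delete}, using both of its bounds for $j=1$ and the second for $j=2$:
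\[
\|\widehat P_1-P\|_2\le\widehat\cE_1+O(\cE),\qquad\|\widehat P_2-P\|_2\le\widehat\cE_2+O(\cE_2)=O(\cE_2).
\]
These bounds also hold when nothing is selected, since then $\widehat\cE_j=1$.

\emph{Step 3: the final comparison.} If $\widehat P_2$ is returned, its error is $O(\cE_2)$, and it is also at most $3\widehat\cE_1+O(\cE)=O(\cE_1)$. If $\widehat P_1$ is returned, then $2\widehat\cE_1<\|\widehat P_1-\widehat P_2\|_2\le\widehat\cE_1+O(\cE_2)$. Together with Step 1, this gives $\widehat\cE_1=O(\cE)$. In both cases the error is $O(\cE)$. The running time is treated in Section \ref{sec:time}. \qed

\subsection{Proof of Theorem \ref{thm:spectrum}}

Replacing a row changes $M$ by at most $1$ in spectral norm, so the queries again have sensitivity at most $1$. Call a candidate \emph{safe} for $A$ if $q\le128\Lambda/\mu$. By Lemma \ref{lem:at}, on any input an unsafe candidate is selected with probability at most $\beta\delta/4$.

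\textbf{A scalar bound.} We claim that, for $0\le x<y$,
\begin{equation}\label{eq:f}
\frac{(f(y)-f(x))^2}{f(x)f(y)}\le\frac{(y-x)^2}{h^2}\Big(8+\frac{64\,\theta g(y)}\xi\Big).
\end{equation}
Since $f\ge\xi\chi^2$, $\chi\le1$, and $1/\chi$ is $(1/h)$-Lipschitz,
\[
\frac{\xi^2(\chi(y)^2-\chi(x)^2)^2}{f(x)f(y)}\le(\chi(x)+\chi(y))^2\Big(\frac1{\chi(x)}-\frac1{\chi(y)}\Big)^2\le\frac{4(y-x)^2}{h^2}.
\]
If $\varrho=r(y)-r(x)>0$, take $u$ as in Lemma \ref{lem:scalar}. Then $\varrho/\chi(x)\le\varrho(2h+u)/h\le2(u+h\varrho)/h$, and that lemma gives $(u+h\varrho)^2\le2\theta g(y)(y-x)^2$. Since $f(y)\ge r(y)^2$,
\[
\frac{(r(y)^2-r(x)^2)^2}{f(x)f(y)}\le\frac{4\varrho^2}{\xi\chi(x)^2}\le\frac{32\,\theta g(y)(y-x)^2}{\xi h^2}.
\]
Now $(a+b)^2\le2a^2+2b^2$ proves \eqref{eq:f}.

\textbf{Privacy.} Fix two neighboring inputs and a candidate that is safe for the first. By Lemmas \ref{lem:sens} and \ref{lem:removed}, both inputs have $m(w)=O(\Lambda^2/\mu)$, and so does the intermediate input with a zero row. Consider either of the two steps, in the notation of Lemma \ref{lem:stable}. Since $JL=8/h$ and $h\ge C_1\Lambda^3/\mu$, the right side of \eqref{eq:l1} is at most $1$. The triangle inequality and \eqref{eq:cap} then give
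\[
\|E\|_F\le2,\qquad\|G^{1/2}E\|_F\le\sqrt{16L}+\sum_i|y_i|\sqrt{8L/w_i}\le7\sqrt L,
\]
and in the same way $\|G'^{1/2}E\|_F\le7\sqrt L$.

Let $1+\eta_j$ be the eigenvalues of $f(N)^{-1}f(N')$. Computing $\tr(f(N)^{-1}f(N'))+\tr(f(N')^{-1}f(N))-2d$ in two ways, and then using \eqref{eq:f} and \eqref{eq:bases}, we get
\[
\sum_j\frac{\eta_j^2}{1+\eta_j}=\sum_{p,q}\pi_{pq}\frac{(f(x'_q)-f(x_p))^2}{f(x_p)f(x'_q)}\le\frac{32}{h^2}+\frac{64\cdot98\,L\theta}{\xi h^2}=O\Big(\frac{\mu^2}{C_1K}\Big).
\]
Hence $\sum_j\eta_j^2=O(\mu^2/(C_1K))$. The same bound holds with $N$ and $N'$ exchanged.

Take $a=1+8\log(5/\delta)/\epsilon$. Then $a\mu^2=O(\epsilon)$ and $a^2\mu^2=O(K)$, so $a|\eta_j|\le1/2$ when $C_1$ is large. The R\'enyi divergence of order $a$ between the two laws of $Y$ is
\[
K\sum_j\Big(-\frac12\log(1+\eta_j)-\frac{\log(1-(a-1)\eta_j)}{2(a-1)}\Big)\le\frac{aK}2\sum_j\eta_j^2\le\frac\epsilon8 ,
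\]
where we used $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$. So each step satisfies the $(\epsilon/4,\delta/5)$ privacy inequality in both directions. The two steps together satisfy the $(\epsilon/2,\delta/2)$ inequality.

\textsc{Select} is $(\epsilon/2)$-DP, and its empty outcome leads to a fixed output. Sum over its outcomes, and charge the unsafe ones their total probability, which is at most $\delta/4$. This proves $(\epsilon,\delta)$-DP.

\textbf{Utility.} The gap hypothesis and $\ell_k\le1/\lambda_k\le1/\Delta_k$ imply \eqref{eq:ref}. They also imply that the reference entry of List 1 is among those scanned. It fits $A$ and has $\overline m=0$, so its query is at most $0$. On the event of Lemma \ref{lem:at}, a safe candidate is therefore selected, and by \eqref{eq:refGamma} it has $L\theta/h^2=O(\tau^2/\Delta_k^2)$.

Safety and the lower bound on $h$ give $\lambda_k\ge\theta+h/2$, $\lambda_{k+1}\le\theta-h$ and $m(w)\le h/2$. In particular $h\le\Delta_k$. By Lemma \ref{lem:delete}, the eigenvalues $x_j$ of $N$ satisfy $x_k\ge\theta$. So $f(x_j)\ge1$ for $j\le k$. For $j>k$ we have $x_j\le\lambda_j\le\theta-h$, so $f(x_j)=\xi\chi(x_j)^2$ and
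\[
\chi(x_j)\le\frac h{h+\lambda_{k+1}-\lambda_j}\le\frac{\Delta_k}{\lambda_k-\lambda_j}.
\]
By \eqref{eq:gauss} with $x=\sqrt{2\Lambda}$, with probability at least $1-\beta/2$,
\[
\sigma_k(Y)\ge\sigma_k(P_wY)\ge\sqrt K/2,\qquad\|(I-P_w)Y\|_2\le\sqrt\xi\,\big(\sqrt{d_{\rm eff}}+2\sqrt K\big).
\]
The top $k$ left singular vectors of $Y$ satisfy $\|(I-P_w)\widehat X\|_2\le\|(I-P_w)Y\|_2/\sigma_k(Y)$. Therefore
\[
\|\widehat P-P_w\|_2^2=O\Big(\frac\xi K(d_{\rm eff}+K)\Big)=O\Big(\frac{\tau^2(d_{\rm eff}+\Lambda)}{\mu^2\Delta_k^2}\Big).
\]
Finally, $m(w)=O(\Lambda^2/\mu)$, so Lemma \ref{lem:delete} gives $\|P_w-P\|_2^2=O(\tau^2\Lambda^4/(\mu\Delta_k)^2)$. \qed

\subsection{Overall runtime}\label{sec:time}

As in \cite{LNEN}, we count real arithmetic operations and allow eigendecompositions. There are polynomially many candidates. For each one, $\theta,h,L,J,c$ and their inverses are bounded by a polynomial in $n$.

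In the variables $t=\log w$, both minimizers lie in the box $[\log(w_0/2),0]^n$. On this box the objective is $Lc/2$-strongly convex. Its gradient is $\mathrm{poly}(n)$-Lipschitz by \eqref{eq:bases}, since $g$ is $(2J/\theta^2)$-Lipschitz. So projected gradient descent finds $w$ to accuracy $\eta$ in $\mathrm{poly}(n)\log(1/\eta)$ steps, each using one eigendecomposition.

The proofs above use exact minimizers. An error $\eta$ in $w$ changes $\overline m$, $\gap$ and $r(N)$ by at most $\mathrm{poly}(n)\eta$. The same holds for $f(N)$ in relative Frobenius norm, since $f(N)\succeq I/\mathrm{poly}(n)$. If $\eta$ is a small enough inverse polynomial in $n\Lambda/\mu$, these deterministic errors are below the corresponding sensitivity bounds. They are absorbed by enlarging the absolute constants.

\section{Lower bound}\label{sec:lower}

Let $t_0=\lceil\kappa/(6\epsilon)\rceil\le2\kappa/\epsilon$, so that
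\begin{equation}\label{eq:phi}
\varphi(D)=\Theta\Big(\frac{t_0\min\{t_0,D\}}{\kappa D^2}\Big).
\end{equation}
Under either privacy requirement, inputs that differ in at most $3t_0$ rows satisfy
\begin{equation}\label{eq:group}
\Pr\nolimits_A[\mathcal O]\le e^{13\kappa}\Pr\nolimits_{A'}[\mathcal O]^{1/2}+e^3/\sqrt d .
\end{equation}
For $(\epsilon,\delta)$-DP this is group privacy, since $3t_0\epsilon\le\kappa/2+3$ and $\delta e^{3t_0\epsilon}/\epsilon\le e^3\sqrt\delta/\epsilon$. For zCDP, the order-two R\'enyi divergence is at most $2(3t_0)^2\rho\le26$, and Cauchy--Schwarz gives \eqref{eq:group}.

\subsection{A fingerprinting lemma}

For integers $\nu,b\ge1$, draw $p$ uniformly from $[-1,1]^b$. Given $p$, draw independent vectors $\omega_1,\dots,\omega_\nu\in\{\pm1\}^b$ with independent coordinates and mean $p$. We call the unit vectors $x_i=\omega_i/\sqrt b$ a \emph{$(\nu,b)$-sample}, and write $\bar x$ for their mean. The next lemma is a version of the arguments in \cite{BSU,SU}.

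\begin{lem}\label{lem:finger}
There is an absolute constant $C_2\ge4$ with the following property. Let $b_0=\lceil C_2\kappa\rceil$ and $b_0\nu^2\le b\le d$. Suppose an input is built from a $(\nu,b)$-sample in such a way that changing one $x_i$ changes at most $3t_0$ rows. Then any estimate $\hat x$ computed from the private output has $\E\|\hat x-\bar x\|_2\ge1/6$.
\end{lem}

\begin{proof}
Let $F$ be $\sqrt b\,\hat x$ clipped to $[-1,1]^b$, let $\bar\omega=\sqrt b\,\bar x$, and let $Z_i=\langle F,\omega_i-p\rangle$. Differentiating the likelihood gives
\[
\E\Big[F_j\sum_i(\omega_{ij}-p_j)\ \Big|\ p\Big]=(1-p_j^2)\,\frac{\partial}{\partial p_j}\E[F_j\mid p].
\]
Integrate by parts and use $\E[p_j\bar\omega_j]=1/3$:
\[
\sum_i\E Z_i=2\,\E\langle p,F\rangle\ge\frac{2b}3-2\,\E\|F-\bar\omega\|_1 .
\]
Suppose $\omega_i$ is replaced, in the input only, by an independent copy. Then $F$ is independent of $\omega_i$ given $p$, and Hoeffding's inequality bounds the probability of $Z_i>s$ by $e^{-s^2/(2b)}$. By \eqref{eq:group} and Jensen's inequality, the actual $Z_i$ satisfies
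\[
\Pr[Z_i>s]\le e^{13\kappa-s^2/(4b)}+e^3/\sqrt d .
\]
Since $Z_i\le2b$ and $b\le d$, integration gives $\E Z_i=O(\sqrt{b\kappa})$. For large $C_2$ we get $\sum_i\E Z_i\le b/3$. Hence $b/6\le\E\|F-\bar\omega\|_1\le b\,\E\|\hat x-\bar x\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\zeta=1/100$ and $u=L\lambda/2$. To \emph{place mass} $s\in[0,\lambda]$ on coordinate $j$ means to include the rows
\[
\sqrt{\min\{u,(s-iu)_+\}}\;e_j,\qquad0\le i<\lceil2/L\rceil .
\]
These rows add $se_je_j^\top$ to $M$. They have leverage at most $L$ whenever $\sigma_k^2\ge\lambda/2$. Changing $s$ by at most $t_0u$ changes at most $t_0+1\le2t_0$ of them.

Each construction below uses at most $d(\lceil2/L\rceil+t_0)\le n$ rows and is padded with zero rows. One of the two terms of $\cS$ is at least $\cS/2$, and we treat the two cases in turn.

\medskip\noindent\textbf{Case 1: $\sum_{j>k}\varphi(D_j)\ge\cS/2$.}

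\emph{Blocks.} For $D\in\{\lambda/4,\lambda/8,\dots\}$, let $I_D=\{j>k:D/2<D_j\le D\}$. Discard the classes with fewer than $b_0$ members. Since $\varphi(D)/4\le\varphi(2D)\le\varphi(D)/2$, they contribute at most $8b_0\varphi(D_{k+1})\le\cS/4$ to the sum. For each remaining class, put
\[
\nu=\max\Big\{1,\ \min\big\{\lfloor D/t_0\rfloor,\ \lfloor\sqrt{|I_D|/b_0}\rfloor\big\}\Big\},\qquad b=b_0\nu^2,\qquad t=t_0\nu .
\]
Cut $\lfloor|I_D|/b\rfloor$ disjoint blocks of $b$ coordinates from the class. These cover at least half of it. Set $\alpha^2=c_0\min\{L\lambda,1/\cS\}$ for a small absolute constant $c_0$. For a block $B$, with the parameters of its class, set
\[
\eta^2=\zeta\min\{1,D/t\},\qquad y_B=\frac{t\alpha\eta}{2D}.
\]
Either $\nu=1$ or $D/\nu\ge t_0$. So \eqref{eq:phi} gives $y_B^2=\Theta(\alpha^2b\,\varphi(D))$, and hence
\begin{equation}\label{eq:ysum}
\sum_By_B^2=\Theta(\alpha^2\cS)=O(c_0).
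\end{equation}
If $t\ge D/2$, then $t\alpha^2\le8Dy_B^2/\zeta$. If $t<D/2$, then $\nu=\lfloor\sqrt{|I_D|/b_0}\rfloor$ and the class has at most four blocks. All blocks of this second kind together have $\sum t\le2\sum_DD\le\lambda$. For small $c_0$, we conclude that
\[
\sum_Bt\alpha^2\le\lambda/2,\qquad4\sum_By_B^2\le\zeta .
\]

\emph{The input.} Place mass $\lambda$ on each of the coordinates $1,\dots,k-1$. For each block, place mass $\lambda-2D$ on each of its coordinates, draw an independent $(\nu,b)$-sample supported on it, and include $t_0$ copies of each row $\alpha e_k+\eta x_i$. These rows have norm at most $1$. The diagonal block of $M$ on $B$ and its coupling to coordinate $k$ are
\[
T_B=(\lambda-2D)I+t_0\eta^2\sum_ix_ix_i^\top,\qquad z_B=t\alpha\eta\,\bar x_B .
\]
Thus $\lambda I-T_B=2D(I-H_B)$ with $\|H_B\|_2\le\zeta/2$. Finally, place mass
\[
\lambda-\sum_B\big(t\alpha^2+z_B^\top(\lambda I-T_B)^{-1}z_B\big)
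\]
on coordinate $k$. Each quadratic form is at most $t^2\alpha^2\eta^2/D\le t\alpha^2$, so this mass lies in $[0,\lambda]$.

Changing one $x_i$ moves $z_B$ by at most $2t_0\alpha\eta$ and $T_B$ by at most $t_0\eta^2$. Since $\|(\lambda I-T_B)^{-1}\|_2\le1/D$ and $t\eta^2\le\zeta D$, the last mass moves by at most $(4\zeta+\zeta^2)t_0\alpha^2\le t_0u$. So at most $3t_0$ rows change in total.

\emph{Spectrum and coherence.} By the choice of the last mass, $M$ has a unit eigenvector
\[
v\ \propto\ e_k+\sum_B(\lambda I-T_B)^{-1}z_B=e_k+\sum_By_B(I-H_B)^{-1}\bar x_B
\]
with eigenvalue $\lambda$. The principal submatrix of $M$ on the coordinates $j>k$ is at most $\operatorname{diag}(\lambda-D_j)$ in the semidefinite order. By interlacing, $\sigma_1^2=\dots=\sigma_k^2=\lambda$ and $\sigma_j^2\le\lambda-D_j$ for $j>k$. The top subspace is spanned by $e_1,\dots,e_{k-1},v$. A sample row $a$ has $|a^\top v|\le\alpha+2\eta y_B\le2\alpha$, so its leverage is at most $4\alpha^2/\lambda\le L$. The input therefore has all the required properties.

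\emph{Error.} We have $Pe_k=(e_k^\top v)v$ and $(e_k^\top v)^2\ge1-4\sum_By_B^2\ge1-\zeta$. So the restriction $(Pe_k)_B$ is within $2\zeta y_B$ of $y_B\bar x_B$. Condition on the other blocks and apply Lemma \ref{lem:finger} to $\hat x=(\widehat Pe_k)_B/y_B$. This gives $\E\|((\widehat P-P)e_k)_B\|_2\ge(1/6-2\zeta)y_B\ge y_B/8$. By Jensen's inequality and \eqref{eq:ysum},
\[
\E\|\widehat P-P\|_2^2\ge\frac1{64}\sum_By_B^2=\Omega(\min\{1,\lambda L\cS\}).
\]

\medskip\noindent\textbf{Case 2: $D:=D_{k+1}\ge\sqrt{k\kappa}/\epsilon$ and $k\varphi(D)\ge\cS/2$.}

The hypothesis on $\cS$ gives $k\ge b_0$. Let $\nu=\lfloor\sqrt{k/b_0}\rfloor$ and $t=t_0\nu$, so that $t\le\sqrt{k\kappa}/\epsilon\le D$. Put $\eta^2=\zeta$, $\alpha^2=\zeta L\lambda$ and $y=t\alpha\eta/(2D)$. Place mass $\lambda-D$ on each of the first $k$ coordinates and mass $\lambda-3D$ on coordinate $k+1$. Draw a $(\nu,k)$-sample on the first $k$ coordinates, and include $t_0$ copies of each row $\alpha x_i+\eta e_{k+1}$.

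The sample rows add a positive semidefinite matrix of norm at most $2\zeta D$ to $M$. Hence
\[
\sigma_k^2\in[\lambda-D,\lambda],\qquad\sigma_{k+1}^2\in[\lambda-3D,\ \lambda-3D+2\zeta D],
\]
and all later singular values vanish. So the spectral requirements hold.

Let $T$ be the leading $k\times k$ block of $M$. Then $T-\sigma_{k+1}^2I=2D(I-H)$ with $\|H\|_2\le\zeta$, and
\[
v_{k+1}\ \propto\ e_{k+1}-y(I-H)^{-1}\bar x .
\]
Since $Pe_{k+1}=e_{k+1}-(e_{k+1}^\top v_{k+1})v_{k+1}$, we get $\|Pe_{k+1}\|_2\le2y\le\zeta$, and the first $k$ coordinates of $Pe_{k+1}$ are within $3\zeta y$ of $y\bar x$. A sample row $a$ has $\|Pa\|_2\le\alpha+2\eta y\le2\alpha$, so $\ell_k\le L$. As in Case 1, Lemma \ref{lem:finger} and \eqref{eq:phi} give
\[
\E\|\widehat P-P\|_2^2\ge\frac{y^2}{64}=\Omega\Big(\frac{\lambda L\,k\,t_0^2}{\kappa D^2}\Big)=\Omega(\lambda L\cS).
\]

In both cases the expectation is over a distribution of inputs with the required properties, so some input in its support satisfies the bound. \qed

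\end{document}
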